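\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfp}{\mathsf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf A Nahm Transform for Self-Dual Strings}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
We construct a Nahm transform, together with its inverse, between solutions to the Basu-Harvey equation of the ABJM model and self-dual strings that are invariant along the Hopf circles of $\R^4$. It applies to any finite number of M2- and M5-branes, and its Dirac operator is twisted by a point of spacetime instead of a loop. We determine the boundary conditions at the M5-branes. With these, the transform is a bijection onto the regular Hopf-invariant strings on separated M5-branes, and onto the abelian multi-centre strings on a single M5-brane.
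\end{quote}

\section{Introduction}

The duality between monopoles and solutions to the Nahm equation consists of three statements. The zero modes of a Dirac operator built from Nahm data yield a monopole; this is the ADHMN construction \cite{Nahm,Hitchin}. The zero modes of a second Dirac operator, in the background of the monopole, give back the Nahm data \cite{CG,Nakajima}. Finally, with the right boundary conditions, every monopole arises exactly once \cite{Hitchin,HM}.

In M-theory, monopoles are replaced by self-dual strings \cite{HLW} and the Nahm equation by the Basu-Harvey equation \cite{BH}. S\"amann found an analogue of the first statement \cite{Saemann}; an earlier proposal is \cite{Gustavsson}. He twisted a Dirac operator by a loop and obtained solutions to a self-dual string equation on loop space. His construction was developed for non-abelian fields in \cite{PapS}, and it was extended to the ABJM model \cite{ABJM}, and so to arbitrarily many M2-branes, in \cite{PalS}. These constructions run in one direction and do not describe their image. The boundary conditions and the full transform were left open in \cite{Saemann}, and the duality is posed again as a problem in \cite{Lectures}. To our knowledge, an inverse has been found only in the limit of infinite charge \cite{HPS}.

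In this paper, we prove analogues of all three statements at finite charge. We give a Dirac operator that depends on a point $z\in\C^2\cong\R^4$ and whose zero modes yield a $\mathsf{U}(N)$ self-dual string on spacetime. Conversely, the Basu-Harvey field is recovered as a matrix element of the coordinates between zero modes in the background of the string,
\begin{equation}
 Z^a(s)=\langle\tilde\chi_s,z^a\chi_s\rangle~.
\end{equation}
We also find the conditions that $Z$ has to satisfy where M2-branes end on or pass through an M5-brane, and we show that they make the correspondence one-to-one. The precise statements are (A)--(C) in section \ref{sec:data}. Our strings are invariant along the Hopf circles. As explained in section \ref{sec:disc}, the gauge symmetry of the Basu-Harvey equation forces this.

Several ingredients come from earlier work. Nosaka and Terashima showed that bilinears in $Z$ solve two Nahm equations and two Riccati equations \cite{NT}, see also \cite{Gustavsson,BielawskiBHT}. Sakai and Terashima observed for $2\times2$ matrices that the Nahm data determine $Z$, and they asked for a direct reconstruction \cite{ST}. We give one, using a matrix form of the double commutation method \cite{GT}. The use of the Hopf map for monopoles goes back to Kronheimer \cite{Kronheimer}. Projecting Hopf coordinates onto zero modes is how the edge data of a bow are obtained from an instanton, and our maps $Q$ and $\tilde Q$ are modelled on the edge terms of the bow Dirac operator \cite{bows}. Other non-abelian self-dual string equations are studied in \cite{Chu,SS}; we use the one proposed in \cite{Saemann}.

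Section 2 describes the strings. Section 3 reviews the ADHMN construction and proves its reciprocity in the generality that we need. The transform is constructed in section 4, and we conclude in section 5. An appendix shows that no logarithms appear at a Nahm pole.

\section{Self-dual strings along Hopf circles}

\subsection{Hopf coordinates}

Let $S=\C^2$. For a column $u=(u^1,u^2)^T$ of numbers or linear maps, we write $u_a^\dagger:=(u^a)^\dagger$ and $\hat u:=(u_2^\dagger,-u_1^\dagger)^T$, so that $\widehat{\sigma_iu}=-\sigma_i\hat u$. An operator on $S\otimes V$ is called {\em scalar} if it commutes with the Pauli matrices $\sigma_i$. We often use the Fierz identity $(\sigma_i)^a{}_b(\sigma_i)^c{}_d=2\delta^a_d\delta^c_b-\delta^a_b\delta^c_d$. For $x\in\R^4$, put
\begin{equation}
 z:=\begin{pmatrix}x^1+\ii x^2\\x^3-\ii x^4\end{pmatrix},\qquad y_i:=\tfrac12z^\dagger\sigma_iz~,\qquad r:=|y|=\tfrac12|x|^2~.
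\end{equation}
Then $zz^\dagger=r+\sigma\cdot y$ and $\hat z\hat z^\dagger=r-\sigma\cdot y$. The fibres of $x\mapsto y$ are the Hopf circles $\ee^{\ii\tau}z$. Let $K$ be their tangent vector field, and define a one-form $\theta$ and vector fields $e_i$ by
\begin{equation}\label{ei}
 \theta:=\frac{{\rm Im}(z^\dagger\dd z)}{2r}~,\qquad e_iz:=\frac{\sigma_iz}{2r}~.
\end{equation}
We have $e_iy_j=\delta_{ij}$, $\theta(e_i)=0$ and $\theta(K)=1$. The frame $(K,e_1,e_2,e_3)$ is orthogonal and positively oriented, with $|K|^2=2r$ and $|e_i|^2=1/2r$.

\subsection{The self-dual string equation}\label{sec:strings}

We write the Higgs field as $\Phi=\ii\phi$ with $\phi$ hermitian. The equation of \cite{Saemann} is $F_{\mu\nu}=\eps_{\mu\nu\rho\sigma}\dot x^\rho\nabla_\sigma\Phi$, where $\dot x$ is the tangent vector to a loop. Taking the Hopf circles as loops gives an equation on spacetime,
\begin{equation}\label{sds}
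 F_{\mu\nu}=\eps_{\mu\nu\rho\sigma}K^\rho\nabla_\sigma\Phi~.
\end{equation}
We call fields {\em Hopf-invariant} if they are pulled back along $x\mapsto y$. For such fields, evaluating \eqref{sds} in the above frame shows that it is equivalent to the Bogomolny equation
\begin{equation}\label{bog}
 F_{ij}=\ii\,\eps_{ijl}\nabla_l\phi
\end{equation}
in the variables $y_i$. The same evaluation shows that $H:=F\wedge\theta$ satisfies
\begin{equation}\label{hlw}
 H_{\mu\nu\rho}=\eps_{\mu\nu\rho\sigma}\nabla_\sigma\Phi~.
\end{equation}
Moreover, $\dd_AH=F\wedge\dd\theta$ vanishes, being a four-form pulled back from $\R^3$. For gauge group $\mathsf{U}(1)$, we therefore have a solution to the original self-dual string equation \cite{HLW} on $\R^4$.

These fields also give solutions on all loops in the sense of \cite{Saemann}, where derivatives are taken at fixed $\dot x$. One pulls back along $x\mapsto{\rm Im}(z^\dagger\sigma_i\dot z)$. This linear map is the differential of $x\mapsto y$ at the point where $K=\dot x$, so the same computation applies.

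By a {\em string} with M5-branes at $s_1<\dots<s_N$, we mean a solution to \eqref{sds} that is pulled back from a hermitian bundle $E$ of rank $N$ over $\R^3\setminus\Sigma$, with $\Sigma$ finite. As $r\to\infty$, we require that $\nabla_i\phi\to0$ and that the eigenvalues of $\phi$ accumulate only at the $s_n$. The string is {\em regular} of charges $k_1,\dots,k_{N-1}>0$ if $\Sigma$ is empty and $E$ is, up to a constant shift of $\phi$, an $\mathsf{SU}(N)$ monopole with maximal symmetry breaking as in \cite{HM}. Then $\phi$ has eigenvalues $s_n+(k_n-k_{n-1})/|x|^2+O(|x|^{-4})$, where $k_0=k_N=0$.

The basic abelian string $L$ has $\phi=1/|x|^2$. Its sections are the functions $f$ on $\R^4\setminus\{0\}$ with $Kf=\ii f$, and $\nabla_if=e_if$. In particular, $z^1$ and $z^2$ are sections of $L$.

\subsection{Zero modes in the background of a string}\label{sec:D}

For $s\notin\{s_n\}$, consider the following operators on sections of $S\otimes E$ over $\R^3\setminus\Sigma$:
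\begin{equation}
 D_s:=\sigma_i\nabla_i+\phi-s~,\qquad D_s^\dagger=-\sigma_i\nabla_i+\phi-s~.
\end{equation}
By \eqref{bog}, $D_s^\dagger D_s=-\nabla_i\nabla_i+(\phi-s)^2$ is scalar. Let $\cW$ be the space of sections $f$ of $E$ with $\|\nabla f\|^2+\|(\phi-s)f\|^2<\infty$. The eigenvalues of $\phi-s$ stay away from zero at infinity. Together with the Kato and Hardy inequalities, this shows that the above norm controls the $L^2$-norms of $f$ and of $f/|y-y_0|$ for any $y_0$. Hence $\cW$ is independent of $s$, and smooth sections with compact support in $\R^3\setminus\Sigma$ are dense in it. In particular, adding points to $\Sigma$ changes nothing.

It follows that $\Gamma_s:=(D_s^\dagger D_s)^{-1}:\cW^*\to\cW$ exists and is analytic in $s$, and that
\begin{equation}
 P_s:=1-D_s\Gamma_sD_s^\dagger
\end{equation}
projects onto the $L^2$-solutions to $D_s^\dagger\chi=0$. We have $D_sD_s^\dagger=D_s^\dagger D_s+2\sigma_i\nabla_i\phi$ and $\nabla_i\phi\to0$. The usual Agmon estimate therefore shows that $\ee^{\delta r}P_s$ is bounded for some $\delta>0$, locally uniformly in $s$.

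\section{The ADHMN construction}

The first two parts of this section are standard \cite{Hitchin,HM}, except that we allow a semi-infinite interval. From now on, a dot denotes $\dd/\dd s$, and $*$ stands for any matrix function of a local coordinate $t$ that is analytic at $t=0$. We use two facts about linear differential equations.
\begin{itemize}
\item[(F)] Consider $\dd f/\dd t=(B/t+*)f$, where $B$ is diagonalizable with eigenvalues in $\{0,-m\}$ and $m$ is a positive integer. Each vector in $\ker B$ is the initial value of a unique analytic solution, which depends analytically on parameters. Every other solution is asymptotic to $t^{-m}$ times an eigenvector with eigenvalue $-m$ \cite{CL}.
\item[(E)] Let $M(s)$ be hermitian and bounded, with $\dot M\to0$ and $M^2\geq c>0$ as $s\to\infty$. The solutions to $\dot f=-Mf$ that are $L^2$ at infinity decay exponentially and depend smoothly on parameters. They form a space whose dimension is the number of positive eigenvalues of $M$ \cite{Coppel}.
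\end{itemize}

\subsection{Nahm data}\label{sec:nahm}

Let $U_m\cong\C^m$ be the space of states of two harmonic oscillators with $m-1$ quanta, with $U_0=0$, and let $G^a:U_m\to U_{m+1}$ be the creation operators. The matrices $-J_i$, where $J_i:=\frac12G^\dagger\sigma_iG$, are the spin matrices on $U_m$. We have $S\otimes U_m=\hat GU_{m+1}\oplus GU_{m-1}$, and $\sigma\cdot J$ equals $-\frac{m-1}{2}$ on the first summand and $\frac{m+1}{2}$ on the second.

Put $I_n:=(s_n,s_{n+1})$ with $s_{N+1}=\infty$. {\em Nahm data} consist of hermitian vector spaces $V_n$ of dimension $k_n$, with $V_0=0$, and hermitian $T_i:I_n\to{\rm End}(V_n)$ that are bounded at infinity and solve
\begin{equation}\label{nahm}
 \dot T_i=-\ii\,\eps_{ijl}T_jT_l~,\qquad\text{that is,}\qquad\sigma\cdot\dot T+(\sigma\cdot T)^2=T_iT_i~.
\end{equation}
The condition at $s_n$ depends on $m=m_n:=k_n-k_{n-1}$. If $m>0$, then $V_n=V_{n-1}\oplus U_m$, the $T_i$ are analytic up to $s_n$ from the left, and for $t=s-s_n>0$
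\begin{equation}\label{pole}
 T_i=\begin{pmatrix}T_i(s_n^-)+t\,*&t^{\frac{m-1}2}b_i^\dagger\\ t^{\frac{m-1}2}b_i&J_i/t+*\end{pmatrix}
\end{equation}
with $b_i$ analytic. If $m<0$, the same holds after $s\to-s$, $T\to-T$. If $m=0$, then $V_n=V_{n-1}$ and $T$ is analytic from both sides. Its jump $\delta T$ satisfies $\sigma\cdot\delta T+\xi_n\xi_n^\dagger=\rho_n$ for a vector $\xi_n\in S\otimes V_n$, given up to a phase, and a scalar operator $\rho_n$. The trace over $S$ shows that $\rho_n\geq0$. Isomorphisms are constant unitary maps of the $V_n$ that respect the inclusions. Subscripts 1 and 2 on a vector will denote its components in the smaller space and in the complement.

The cubic function $\tr T_i\dot T_i$ is bounded at infinity and has derivative $3\tr\dot T_i\dot T_i$. Since $\ddot T$ is bounded, $\dot T\to0$, and all limit points of $T$ are commuting triples. The eigenvalues of $T_1+\ii T_2$ and of $T_2+\ii T_3$ are conserved, so the joint eigenvalues of these triples form a finite set $\Sigma_T\subset\R^3$.

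\subsection{Constructing monopoles}\label{sec:adhmn}

Let $\cH:=\bigoplus_nL^2(I_n,V_n)$. Let $\cH^1\subset\cH$ consist of the piecewise $W^{1,2}$-functions $u$ for which $u_1$ is continuous and $u_2$ vanishes at each $s_n$. Let $\cK$ be the sum of $S\otimes\cH$ and one copy of $\C$ for each $n$ with $m_n=0$. The component of $\psi\in\cK$ in this copy is denoted by $\psi^{(n)}$, and $s$ acts on it as $s_n$. With $Y_i:=T_i-y_i$, define
\begin{equation}
 \cD:S\otimes\cH^1\to\cK~,\qquad\cD u:=\big(-\dot u+\sigma\cdot Yu~,\ -\xi_n^\dagger u(s_n)\big)~.
\end{equation}
This operator is bounded by Hardy's inequality. Integrating by parts and using \eqref{nahm} gives
\begin{equation}\label{form}
 \|\cD u\|^2=q_y(u):=\int\dd s\,\Big(|\dot u|^2+\sum_i|Y_iu|^2\Big)+\sum_{m_n=0}u(s_n)^\dagger\rho_nu(s_n)~.
\end{equation}
Since $|u|$ is continuous and vanishes at $s_1$, we have
\begin{equation}\label{poincare}
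 |u(s)|^2\leq(s-s_1)\,q_y(u)~.
\end{equation}
For $y\notin\Sigma_T$, $Y_iY_i$ is bounded below by a positive constant at large $s$. Thus the scalar operator $\Delta:=\cD^\dagger\cD$ has an inverse $\cG$, and $\cD^\dagger$ maps $\cK$ onto $(S\otimes\cH^1)^*$.

The kernel of $\cD^\dagger$ consists of the solutions to
\begin{equation}\label{weyl}
 \dot\psi=-\sigma\cdot Y\psi
\end{equation}
that are {\em admissible}: they are $L^2$, $\psi_1$ is continuous at $s_n$ if $m_n\neq0$, and $\psi$ jumps by $\xi_n\psi^{(n)}$ if $m_n=0$. At a pole \eqref{pole}, (F) applies to the variables $(\psi_1,t^{-(m-1)/2}\psi_2)$. The $L^2$-solutions are the analytic ones, and their initial values fill $(S\otimes V_{n-1})\oplus\hat GU_{m+1}$. For every sign of $m_n$, there are thus $k_{n-1}+k_n+1$ admissible solutions near $s_n$.

By (E), there are $k_N$ admissible solutions near infinity. Indeed, $(\sigma\cdot Y)^2=Y_iY_i-\sigma\cdot\dot T$, and the number of positive eigenvalues of $\sigma\cdot Y$ can be read off at large $r$, as $\R^3\setminus\Sigma_T$ is connected. Matching the local solutions at one point of each $I_n$ imposes $2k_n$ conditions. These are independent because $\cD^\dagger$ is onto. Hence $\dim\ker\cD^\dagger=N$.

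Let $\psi:\C^N\to\cK$ be a local orthonormal frame of $E:=\ker\cD^\dagger$, and put
\begin{equation}\label{adhmn}
 A_i:=\langle\psi,\partial_i\psi\rangle~,\qquad\phi:=\langle\psi,s\psi\rangle~,\qquad g:=\cG\psi~,
\end{equation}
where $\cG$ acts on the component in $S\otimes\cH$. Since $1-\cD\cG\cD^\dagger$ projects onto $E$,
\begin{equation}\label{deriv}
 \nabla_i\psi:=\partial_i\psi-\psi A_i=\cD\sigma_ig~,\qquad s\psi-\psi\phi=\cD g~.
\end{equation}
It follows that $F_{ij}=\langle\psi,[\sigma_i,\sigma_j]g\rangle$ and $\nabla_i\phi=2\langle\psi,\sigma_ig\rangle$, which gives \eqref{bog}.

Next, we check the behaviour at large $r$. For spin $j$, one has $\sum_i(J_i/t-y_i)^2\geq r^2/(j+1)$. Hence $Y_iY_i\geq cr^2$ for all $s$, and both $\|\cG\|$ and $\nabla_i\phi$ are $O(r^{-2})$. Away from the $s_n$, equation \eqref{weyl} gives $\partial_s^2|\psi|^2\geq r^2|\psi|^2$ for large $r$, so $\psi$ concentrates at the $s_n$. As $\|s\psi-\psi\phi\|=O(1/r)$, the eigenvalues of $\phi$ accumulate only there. Thus $E$ is a string in the sense of section \ref{sec:strings}.

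We shall quote one theorem about this construction. For $k_N=0$ and $k_1,\dots,k_{N-1}>0$, it is a bijection from isomorphism classes of Nahm data to gauge classes of $\mathsf{SU}(N)$ monopoles with maximal symmetry breaking and these charges, with $\phi$ shifted by a constant. This is due to Hitchin \cite{Hitchin} for $N=2$ and to Hurtubise and Murray \cite{HM} for generic monopoles. The general case uses \cite{Hurtubise,Jarvis}; see \cite[Theorem 3.4]{BielawskiSUN}.

\subsection{Reciprocity}\label{sec:recip}

For $s\in I_n$, we claim that
\begin{equation}\label{chi}
 \chi_s:=\sqrt{2/\pi}\;\hat g(s)\quad\text{is a unitary map from $V_n$ onto the range of $P_s$.}
\end{equation}
This is the reciprocity of Corrigan and Goddard \cite{CG}. We need it for monopoles with singularities, so we include a proof. It is based on the Green's function identities of \cite{CG,BvB} and uses no index theorem.

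First, \eqref{deriv} implies
\begin{equation}
 \Delta(\sigma_i\nabla_ig)=-3\dot g+\sigma\cdot Yg=\Delta(sg-g\phi)~.
\end{equation}
Thus $\sigma_i\nabla_ig=sg-g\phi$, which is the equation $D_s^\dagger\hat g(s)=0$.

Second, we compute the norm. From $\partial_i\cG=2\cG Y_i\cG$ and $[s,\cG]=-2\cG\partial_s\cG$, we find
\begin{equation}
 \partial_i\partial_i\cG-[s,[s,\cG]]=-8\,\cG(1+\partial_s\cG\partial_s-Y_i\cG Y_i)\cG=-4\,\cG\tr_S(\psi\psi^\dagger)\,\cG~.
\end{equation}
On the diagonal, this reads $\chi_s^\dagger\chi_s=-\frac1{2\pi}\partial_i\partial_i\cG(s,s)$. For a unit vector $\eta\in V_n$, the positive function $\eta^\dagger\cG(s,s)\eta$ of $y$ is therefore superharmonic. It is bounded by \eqref{poincare}, so its Riesz measure has no mass on $\Sigma_T$. On a small interval around $s$, we have $(r-c)^2\leq Y_iY_i\leq(r+c)^2$ for large $r$. Comparison with the Dirichlet and Neumann problems on this interval gives $2r\,\cG(s,s)\to1$. The total mass is thus $2\pi$, and $\int\dd^3y\,\chi_s^\dagger\chi_s=1$.

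Third, let $\chi$ be a zero mode orthogonal to the image of $\chi_s$. We fix $s$ and write $t$ for the variable on the intervals. Put $u:=\hat g(t)^\dagger\chi$, and let $\Theta$ be the matrix with columns $-\psi\chi^2$ and $\psi\chi^1$. Equation \eqref{deriv} and the Fierz identity give
\begin{equation}\label{Theta}
 \partial_i\Theta\,\sigma_i+(t-s)\Theta=2\cD(u1_S)~,\qquad\cD^\dagger\Theta=0~.
\end{equation}
For a cut-off function $\beta(t)$, one has $q_y(\beta g)={\rm Re}\langle\beta^2g,\psi\rangle+\|\dot\beta g\|^2$. Together with the second step and the decay of $\chi$, this shows that $u$, multiplied by any polynomial in $y$, is integrable over $\R^3$ with values in $\cH^1_{\rm loc}$. Since $\Theta$ is $L^2$, cutting out balls of radius $\epsilon$ produces errors of order $\epsilon^{1/2}$. So \eqref{Theta} holds across $\Sigma_T$ in the sense of distributions.

We now Fourier transform in $y$, keeping the same letters. Then $Y_i=T_i-\ii\,\partial/\partial p_i$ and $\Theta\sfp=2\cD u$, where $\sfp:=t-s+\ii\sigma\cdot p$. For $f:=u/|\sfp|^2$, we obtain $\Theta=2(\cD f)\sfp^\dagger-4f$. Away from $\sfp=0$, it follows that
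\begin{equation}
 0=\cD^\dagger\Theta=2(\Delta f)\sfp^\dagger+4(\dot f+\sigma\cdot Yf)-4(\dot f+\sigma\cdot Yf)=2(\Delta f)\sfp^\dagger~.
\end{equation}
Here $\Delta$ is a covariant Laplacian on the space $\R^4$ with coordinates $(t,p)$, plus the non-negative terms $\rho_n\delta(t-s_n)$.

By orthogonality, $u$ vanishes at $\sfp=0$. As $u$ is smooth in $p$ and $W^{1,2}$ in $t$, we have $f=O(|\sfp|^{-3/2})$, and the singularity is removable. Testing $\Delta f=0$ against non-negative multiples of $f$ now shows that $|f|^2$ is subharmonic on all of $\R^4$. By the second step, $u$ is bounded, so $f\to0$ at infinity. The maximum principle gives $f=0$. Hence $\Theta=0$ and $\chi=0$, which proves \eqref{chi}.

\section{A Nahm transform for self-dual strings}

\subsection{Basu-Harvey data}\label{sec:data}

For linear maps $Z^a(s):V\to\tilde V$, define hermitian matrices $T_0,T_i$ on $V$ and $\tilde T_0,\tilde T_i$ on $\tilde V$ by
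\begin{equation}\label{bilinear}
 \hat Z\hat Z^\dagger=T_0-\sigma\cdot T~,\qquad ZZ^\dagger=\tilde T_0+\sigma\cdot\tilde T~.
\end{equation}
In particular, $T_0=\frac12Z^\dagger Z$, $T_i=\frac12Z^\dagger\sigma_iZ$ and $\tilde T_0=\frac12\hat Z^\dagger\hat Z$. The Basu-Harvey equation of the ABJM model \cite{Terashima,GRVV}, with unequal ranks allowed \cite{ABJ}, is
\begin{equation}\label{bh}
 \dot Z^a=\tfrac12\big(Z^bZ_b^\dagger Z^a-Z^aZ_b^\dagger Z^b\big)=\tilde T_0Z^a-Z^aT_0~.
\end{equation}
Differentiating \eqref{bilinear} shows that $T$ and $\tilde T$ solve \eqref{nahm} and that \cite{NT}
\begin{equation}\label{riccati}
 \dot T_0=T_iT_i-T_0^2~,\qquad\dot{\tilde T}_0=\tilde T_0^2-\tilde T_i\tilde T_i~.
\end{equation}
Equation \eqref{bh} is invariant under the reflection
\begin{equation}\label{reflection}
 s\to-s~,\qquad V\leftrightarrow\tilde V~,\qquad Z\to\hat Z~,
\end{equation}
which exchanges $T_i$ and $-\tilde T_i$.

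{\em Basu-Harvey data} consist of hermitian vector spaces $V_n$ and $\tilde V_n$ with
\begin{equation}
 \dim V_n=k_n~,\qquad\dim\tilde V_n=k_n+n~,\qquad k_0=0~,
\end{equation}
and solutions $Z^a:I_n\to{\rm Hom}(V_n,\tilde V_n)$ to \eqref{bh} that are bounded at infinity and satisfy the following boundary conditions. If $m=m_n\geq0$, then $V_n=V_{n-1}\oplus U_m$ and $\tilde V_n=\tilde V_{n-1}\oplus U_{m+1}$, the field $Z$ is analytic up to $s_n$ from the left, and for $t=s-s_n>0$
\begin{equation}\label{bc}
 Z^a=\begin{pmatrix}Z^a(s_n^-)+t\,*&t^{\frac{m+1}2}\,*\\ t^{\frac m2}\,*&t^{-\frac12}(G^a+t\,*)\end{pmatrix}.
\end{equation}
If $m<0$, we impose the same condition after the reflection \eqref{reflection}, which takes $m$ to $-m-1$. Isomorphisms are defined as for Nahm data.

The upper left block in \eqref{bc} describes the M2-branes that pass through the M5-brane, and the lower right block is the fuzzy funnel of \cite{Terashima,GRVV}. For $m=0$, there is no second column, and $Z$ simply acquires a new row $Z_{21}$. Inserting \eqref{bc} into \eqref{bilinear} shows that $T$ and $\tilde T$ are Nahm data, with rank jumps $m_n$ and $m_n+1$. For $m_n=0$, the jumping datum of $T$ is $\xi_n=\widehat{Z_{21}}(s_n)$.

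We can now state our results.
\begin{itemize}
\item[(A)] For any Basu-Harvey data, the Dirac operator \eqref{dirac} has exactly $N$ zero modes at each point of $\R^4$ away from the origin and finitely many Hopf circles. The fields \eqref{fields} built from them form a string with M5-branes at $s_1,\dots,s_N$. If $k_N=0$, it extends smoothly to all of $\R^4$.
\item[(B)] For any string $E$, let $P_s$ and $\tilde P_s$ project onto the zero modes in the backgrounds $E$ and $E\otimes L$. Then $Z^a(s):=\tilde P_sz^aP_s$ solves \eqref{bh} on every interval $I_n$, in parallel frames. If $E$ is obtained from (A), this is the solution one started from, up to constant unitary maps.
\item[(C)] Construction (A) is a bijection from isomorphism classes of Basu-Harvey data with $k_N=0$ and $k_1,\dots,k_{N-1}>0$ to gauge classes of regular strings with these charges. For $N=1$ and $k_1=k$, it is a bijection onto the abelian strings with
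\begin{equation}\label{multi}
 \phi(x)=s_1+\sum_{\alpha=1}^k\oint\frac{\dd\tau}{2\pi}\,\frac1{|x-x_\alpha(\tau)|^2}~.
\end{equation}
Here the $x_\alpha(\tau)$ are arbitrary Hopf circles, which may coincide or shrink to the origin.
\end{itemize}

\subsection{A Dirac operator twisted by a point}

On functions with values in $V_n\oplus\tilde V_n$, we define
\begin{equation}\label{dirac}
 \mathbb{D}_x:=\frac{\dd}{\dd s}+M~,\qquad M:=\begin{pmatrix}T_0-r&C^\dagger\\C&r-\tilde T_0\end{pmatrix},\qquad C:=\hat z^\dagger Z=z^2Z^1-z^1Z^2~.
\end{equation}
The lower left block of $\mathbb{D}_x\mathbb{D}_x^\dagger=-\partial_s^2+M^2+\dot M$ is $\dot C+CT_0-\tilde T_0C$. Therefore $\mathbb{D}_x\mathbb{D}_x^\dagger$ is block diagonal for all $x$ if and only if $Z$ solves the Basu-Harvey equation. In that case, we use \eqref{riccati}, $C^\dagger C=2(rT_0-y_iT_i)$ and $CC^\dagger=2(r\tilde T_0-y_i\tilde T_i)$ to obtain
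\begin{equation}\label{square}
 M^2+\dot M=\diag\big(Y_iY_i,\tilde Y_i\tilde Y_i\big)~,\qquad\tilde Y_i:=\tilde T_i-y_i~.
\end{equation}

Let $y\notin\Sigma:=\{0\}\cup\Sigma_T\cup\Sigma_{\tilde T}$. A {\em zero mode} is an $L^2$-solution to $\mathbb{D}_xw=0$ whose component in the smaller space is continuous at each $s_n$. It is convenient to write
\begin{equation}
 w=|x|\,\omega~,\qquad\omega=(v,\tilde v)~.
\end{equation}

Consider an M5-brane with $m\geq0$, and use the variables $(v_1,t^{-(m-1)/2}v_2,\tilde v_1,t^{-m/2}\tilde v_2)$. By \eqref{bc}, the lower right blocks of $T_0$ and $\tilde T_0$ are $\frac{m+1}{2t}+*$ and $\frac m{2t}+*$. The equation for $\omega$ then has analytic coefficients, apart from a simple pole with residue
\begin{equation}
 (a_1,a_2,a_3,a_4)\mapsto(0,-ma_2,0,-\hat z^\dagger Ga_2)~,
\end{equation}
which is absent for $m=0$. By (F), the $L^2$-solutions are those with
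\begin{equation}\label{local}
 v_1=*~,\qquad v_2=t^{\frac{m+1}2}*~,\qquad\tilde v_1=*~,\qquad\tilde v_2=t^{\frac m2}*~,
\end{equation}
and the leading coefficients of $v_1$, $\tilde v_1$ and $\tilde v_2$ are free. The case $m<0$ follows from \eqref{reflection}, which preserves the equation $\mathbb{D}_xw=0$ if we also send $z\to-\hat z$.

With $d_n:=2k_n+n$, there are thus $\frac12(d_{n-1}+d_n+1)$ local zero modes near $s_n$. At infinity, $\tr T_0^2-\tr\tilde T_0^2$ is bounded and has derivative $-2\tr\dot Z^\dagger\dot Z$, so $\dot Z\to0$ as in section \ref{sec:nahm}. By \eqref{square} and (E), there are $\dim\tilde V_N=\frac12(d_N+N)$ local zero modes near infinity, where we again count eigenvalues at large $r$. Matching in $I_n$ imposes $d_n$ conditions. Altogether, there are at least $N$ zero modes, with equality if and only if the matching conditions are independent.

\subsection{From Basu-Harvey data to strings}

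Let $\Pi$ be the projector onto $\tilde V_n$, and put $\tilde\Pi:=\Pi-1$. We introduce the block rows
\begin{equation}
 Q:=(z,\hat Z):V_n\oplus\tilde V_n\to S\otimes V_n~,\qquad\tilde Q:=(Z,\hat z):V_n\oplus\tilde V_n\to S\otimes\tilde V_n~.
\end{equation}
Using $\hat Z^\dagger z=-C$ and writing $\mathbf T_0:=\diag(T_0,\tilde T_0)$, one finds
\begin{equation}
\begin{aligned}
 M&=\mathbf T_0+r-Q^\dagger Q~,&QQ^\dagger&=T_0+r-\sigma\cdot Y~,&\dot Q&=Q\mathbf T_0-T_0Q~,\\
 M&=\tilde Q^\dagger\tilde Q-\mathbf T_0-r~,&\tilde Q\tilde Q^\dagger&=\tilde T_0+r+\sigma\cdot\tilde Y~,&\dot{\tilde Q}&=\tilde T_0\tilde Q-\tilde Q\mathbf T_0~.
\end{aligned}
\end{equation}
Hence $\dot Q-QM=-\sigma\cdot YQ$, and likewise for $\tilde Q$. If $\mathbb{D}_xw=0$, then
\begin{equation}\label{psis}
 \psi:=Q\omega\qquad\text{and}\qquad\tilde\psi:=\tilde Q\omega
\end{equation}
therefore solve \eqref{weyl} for $T$ and $\tilde T$, respectively. We complete them by $\psi^{(n)}:=\tilde v_2(s_n)$ if $m_n=0$ and by $\tilde\psi^{(n)}:=-v_2(s_n)$ if $m_n=-1$. For a zero mode $w$, both are admissible by \eqref{bc} and \eqref{local}.

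Multiplying out the blocks, with $z^\dagger e_iz=\hat z^\dagger e_i\hat z=e_ir$, gives
\begin{equation}
 Q^\dagger Q=2r-M\Pi-\Pi M~,\qquad Q^\dagger e_iQ=e_ir-\Pi\,e_iM~,
\end{equation}
and the same relations for $\tilde Q$ and $\tilde\Pi$. For any two local solutions $w'$ and $w$, it follows that
\begin{equation}\label{key}
\begin{aligned}
 \psi'^\dagger\psi&=w'^\dagger w+\partial_s(\omega'^\dagger\Pi\omega)~,&\quad\psi'^\dagger e_i\psi&=w'^\dagger e_iw+\partial_s(\omega'^\dagger\Pi\,e_i\omega)~,\\
 \tilde\psi'^\dagger\tilde\psi&=w'^\dagger w+\partial_s(\omega'^\dagger\tilde\Pi\omega)~,&\quad\tilde\psi'^\dagger e_i\tilde\psi&=w'^\dagger e_iw+\partial_s(\omega'^\dagger\tilde\Pi\,e_i\omega)~.
\end{aligned}
\end{equation}
We integrate these identities for zero modes. By \eqref{local}, the only boundary terms that survive are those at $m_n=0$ in the first line and at $m_n=-1$ in the second. They cancel the contributions of $\psi^{(n)}$ and $\tilde\psi^{(n)}$ to the inner products. So both maps \eqref{psis} are isometries into spaces of dimension $N$. There are therefore exactly $N$ zero modes, the matching conditions are independent, and both maps are unitary.

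We arrange an orthonormal basis of zero modes into a matrix $w$ and define
\begin{equation}\label{fields}
 A:=\int\dd s\,w^\dagger\big(\dd+\ii\theta(1-\Pi)\big)w~,\qquad\phi:=\int\dd s\,w^\dagger\Big(s-\frac{\Pi}{|x|^2}\Big)w~.
\end{equation}
A change of basis acts on these fields as a gauge transformation. Under $z\to\ee^{\ii\tau}z$, we have $C\to\ee^{\ii\tau}C$, so we may choose $w$ with $Kv=-\ii v$ and $K\tilde v=0$. Then $A(K)=0$, and $\psi$ depends only on $y$. By the first line of \eqref{key} and one integration by parts,
\begin{equation}
 A(e_i)=\langle\psi,\partial_i\psi\rangle~,\qquad\phi=\langle\psi,s\psi\rangle~.
\end{equation}
Thus \eqref{fields} is the pull-back of the monopole $E$ of the Nahm data $T$. This monopole is smooth outside $\Sigma_T$, which is empty for $k_N=0$. We have proved (A).

Similarly, the second line of \eqref{key} gives $\langle\tilde\psi,e_i\tilde\psi\rangle=A(e_i)$ and $\langle\tilde\psi,s\tilde\psi\rangle=\phi+1/|x|^2$. Since $K\tilde\psi=-\ii\tilde\psi$, the monopole of the Nahm data $\tilde T$ is
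\begin{equation}\label{twist}
 \tilde E=E\otimes L~.
\end{equation}
The two sets of Nahm data contained in $Z$ hence describe strings that differ by one unit of charge at the origin.

\subsection{From strings to the Basu-Harvey equation}

Now let $E$ be any string. A tilde refers to $E\otimes L$, and we suppress the subscript $s$. By section \ref{sec:D}, the operators $Z^a:=\tilde Pz^aP$ are bounded. The bound on $\ee^{\delta r}\tilde P$ and the norm continuity of $\tilde P$ imply that $\tilde Pz^a$ is norm continuous in $s$. So $Z^a$ is differentiable and the product rule applies. We trivialize the ranges of $P$ and $\tilde P$ over $I_n$ by parallel transport with the connections $P\partial_s$ and $\tilde P\partial_s$.

For zero modes $\chi$ and $\tilde\chi$, equation \eqref{ei} and the Fierz identity give
\begin{equation}\label{twistor}
 \big[\tilde D^\dagger(z^a\chi)\big]^b=\frac{z^a\chi^b-z^b\chi^a}r~,\qquad\big[D^\dagger(z_a^\dagger\tilde\chi)\big]^b=-\delta^b_a\,\frac{z_c^\dagger\tilde\chi^c}r~.
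\end{equation}
By density of compactly supported sections, these identities hold in $\tilde\cW^*$ and $\cW^*$. The first expression is proportional to $\eps^{ab}$, the second to $\delta^b_a$, and the Green's operators are scalar. The last terms in
\begin{equation}
 Z_a^\dagger Z^b=Pz_a^\dagger z^bP-Pz_a^\dagger\tilde D\tilde\Gamma\tilde D^\dagger z^bP~,\qquad Z^bZ_a^\dagger=\tilde Pz^bz_a^\dagger\tilde P-\tilde Pz^bD\Gamma D^\dagger z_a^\dagger\tilde P
\end{equation}
are therefore proportional to $\delta_a^b$. The bilinears \eqref{bilinear} are thus $T_i=Py_iP$ and $\tilde T_i=\tilde Py_i\tilde P$.

Next, we use $\dot P=D\Gamma P+P\Gamma D^\dagger$ and $D^\dagger y_iP=-\sigma_iP$ to compute
\begin{equation}
\begin{aligned}
 \dot Z^a&=\tilde P\tilde\Gamma\tilde D^\dagger z^aP+\tilde Pz^aD\Gamma P~,\\
 \tilde T_iZ^a-Z^aT_i&=\tilde P\tilde\Gamma\sigma_i\tilde D^\dagger z^aP-\tilde Pz^aD\sigma_i\Gamma P~.
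\end{aligned}
\end{equation}
Contract the second line with $(\sigma_i)^c{}_a$. By \eqref{twistor}, the two Pauli matrices combine to $-3$ in the first term and to $+3$ in the second. Hence
\begin{equation}
 -3\dot Z=\sigma_i(\tilde T_iZ-ZT_i)=(2ZT_0-\tilde T_0Z)-(2\tilde T_0Z-ZT_0)~,
\end{equation}
where the last step is the Fierz identity. This is the Basu-Harvey equation \eqref{bh}, and the first part of (B) follows.

\subsection{Recovering the Basu-Harvey field}

Suppose that $E$ is constructed from Basu-Harvey data $Z$, and fix $s\in I_n$. By \eqref{chi} and \eqref{twist}, the maps $\chi_s$ and $\tilde\chi_s$ identify $V_n$ and $\tilde V_n$ with the ranges of $P_s$ and $\tilde P_s$. It remains to compute the matrix elements of $z^a$.

Let $\eta\in V_n$. Since the matching conditions are independent, there is a $w'$ that behaves as a zero mode except that $\omega'$ jumps by $(\eta,0)$ at $s$. We choose it orthogonal to the zero modes. Then $\psi'$ jumps by $z\eta$ and $\tilde\psi'$ by $Z(s)\eta$, so that
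\begin{equation}\label{jump}
 \langle\psi',\cD u\rangle=\eta^\dagger z^\dagger u(s)~,\qquad\langle\tilde\psi',\tilde\cD\tilde u\rangle=\eta^\dagger Z(s)^\dagger\tilde u(s)~.
\end{equation}
We integrate \eqref{key} over the variable $t$ on the intervals, now with one more boundary term at $t=s$. This yields $\langle\psi',\psi\rangle=0$, $\langle\tilde\psi',\tilde\psi\rangle=\eta^\dagger v(s)$ and
\begin{equation}
 \langle\psi',e_i\psi\rangle-\langle\tilde\psi',e_i\tilde\psi\rangle=-\eta^\dagger e_iv(s)~,\qquad\langle\psi',t\psi\rangle-\langle\tilde\psi',t\tilde\psi\rangle=-s\,\eta^\dagger v(s)~.
\end{equation}
Combining these relations with \eqref{deriv} and \eqref{jump}, we find at the point $s$
\begin{equation}\label{vrel}
 \nabla_iv:=e_iv-vA_i=Z^\dagger\sigma_i\tilde g-z^\dagger\sigma_ig~,\qquad v(\tilde\phi-s)=z^\dagger g-Z^\dagger\tilde g~.
\end{equation}
These are the four components of the matrix equation
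\begin{equation}
 2\big(Z_a^\dagger\tilde g^b-z_a^\dagger g^b\big)=(\sigma_i)^b{}_a\nabla_iv-\delta^b_a\,v(\tilde\phi-s)~.
\end{equation}
Let $\kappa_a$ be the standard basis of $S$. Applying the hat operation to the index $b$ gives
\begin{equation}
 z^a\chi_s=\tilde\chi_sZ^a(s)+\frac1{\sqrt{2\pi}}\,\tilde D_s\big(\hat\kappa_a\otimes v(s)^\dagger\big)~.
\end{equation}
The right-hand sides of \eqref{vrel} are square integrable over $\R^3$, so the columns of $v(s)^\dagger$ lie in $\tilde\cW$. The last term is therefore annihilated by $\tilde P_s$, and
\begin{equation}
 Z^a(s)=\int\dd^3y\;\tilde\chi_s^\dagger\,z^a\chi_s~.
\end{equation}
The original solution and the one of the previous subsection are thus unitarily equivalent at $s$. Both solve the first-order equation \eqref{bh}, so they are related by constant unitary maps on all of $I_n$. This completes the proof of (B).

\subsection{Completeness}

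The main step towards (C) is to show that $Z\mapsto T$ is a bijection between isomorphism classes of Basu-Harvey data and of Nahm data. We first construct $Z$ from $T$, then verify the boundary conditions, and finally prove uniqueness.

Given Nahm data, put $y=0$ in \eqref{weyl}. Let $\cS_n$ be the space of solutions on $(s_1,s_{n+1})$ that are admissible at $s_1,\dots,s_n$. Cut the data at a point $s\in I_n$ and impose $u(s)=0$ on $\cH^1$. By \eqref{poincare}, the count of section \ref{sec:adhmn} still applies. There are now $2k_n$ local solutions at the cut, so $\dim\cS_n=k_n+n$.

Let $\Psi(s):\cS_n\to S\otimes V_n$ be the evaluation map. Let $h(s)>0$ be the hermitian form on $\cS_n$ given by the inner product of $\cK$ for the cut data, so that $\dot h=\Psi^\dagger\Psi$. We put $\tilde V_n:=\C^{k_n+n}$ and define $R(s):\cS_n\to\tilde V_n$ and $Z$ by
\begin{equation}\label{lift}
 R^\dagger R=h~,\qquad\dot R=\tfrac12Rh^{-1}\dot h~,\qquad\hat Z:=\Psi R^{-1}~.
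\end{equation}
The second equation preserves $Rh^{-1}R^\dagger$, so $R$ exists and is unique up to a constant unitary map.

We claim that $\hat Z\hat Z^\dagger+\sigma\cdot T$ is scalar. For $\eta\in S\otimes V_n$, let $u$ minimize the form $q_0$ of the cut data subject to $u(s)=\eta$. Then $\cD u$ is orthogonal to $\cD u'$ whenever $u'(s)=0$, so $\cD u\in\cS_n$. For $\psi\in\cS_n$, integration by parts gives $\langle\psi,\cD u\rangle=-\psi(s)^\dagger\eta$, and hence $\cD u=-h^{-1}\Psi^\dagger\eta$. Keeping the boundary term at $s$ in \eqref{form}, we obtain
\begin{equation}
 \eta^\dagger\hat Z\hat Z^\dagger\eta=\|\cD u\|^2=q_0(u)-\eta^\dagger\sigma\cdot T(s)\,\eta~.
\end{equation}
The form $q_0$ treats the two spinor components separately and identically, so its minimum is a scalar form in $\eta$. This proves the claim, which says that $T$ is the bilinear \eqref{bilinear} of $Z$. By \eqref{lift}, $\dot R=\tilde T_0R$, and therefore
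\begin{equation}
 \dot{\hat Z}=-\sigma\cdot T\hat Z-\hat Z\tilde T_0=(\hat Z\hat Z^\dagger-T_0)\hat Z-\hat Z\tilde T_0=\hat Z\tilde T_0-T_0\hat Z~.
\end{equation}
This is \eqref{bh}. As $T_0\geq0$ and $T$ is bounded at infinity, \eqref{riccati} bounds $\tr T_0=\frac12\tr Z^\dagger Z$ there.

We turn to the boundary conditions. On the side of $s_n$ where $\tilde V$ is smaller, $\Psi$, $h$ and $R$ are analytic up to $s_n$, and we choose bases in which $h=R=1$ at $s_n$. Consider the other side, and put $t=|s-s_n|$.

If $m\geq0$, then $\cS_n=\cS_{n-1}\oplus U_{m+1}$. Here the old solutions are continued with vanishing leading coefficient of $\psi_2$. The new ones vanish to the left of $s_n$ and have leading coefficient $\hat G$. For $m=0$, the component $\psi^{(n)}$ takes the place of this coefficient. By (F) and $\hat G^\dagger\hat G=m$,
\begin{equation}
 \Psi=\begin{pmatrix}*&t^m*\\ t^{\frac{m+1}2}*&t^{\frac{m-1}2}(\hat G+t\,*)\end{pmatrix},\qquad h=\begin{pmatrix}1+t\,*&t^{m+1}*\\ t^{m+1}*&t^m(1+t\,*)\end{pmatrix}.
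\end{equation}

If $m=-\ell<0$, then $\cS_n\subset\cS_{n-1}$ is the subspace of solutions that are $L^2$ at $s_n$. Its codimension is $\ell-1$, so every vector in $GU_{\ell-1}$ occurs as the leading coefficient of a singular solution. Hence $\cS_{n-1}=\cS_n\oplus U_{\ell-1}$. By the appendix, neither $\Psi$ nor $h$ contains logarithms. Using $G^\dagger G=\ell$ on $U_{\ell-1}$, we get
\begin{equation}
 \Psi=\begin{pmatrix}*&*\\ t^{\frac{\ell-1}2}*&t^{-\frac{\ell+1}2}(G+t\,*)\end{pmatrix},\qquad h=\begin{pmatrix}1+t\,*&t\,*\\ t\,*&t^{-\ell}(1+t\,*)\end{pmatrix}.
\end{equation}
The off-diagonal block of $h$ is analytic because it is meromorphic with derivative $O(1/t)$. We have chosen the complement of $\cS_n$ so that this block vanishes at $t=0$.

In both cases, put $\Lambda:=\diag(1,t^{m/2})$. Let $\cA$ be the algebra of matrices with diagonal blocks $*$ and off-diagonal blocks $t^{|m|/2}*$. Then $h=\Lambda h_1\Lambda$ with $h_1\in1+t\cA$. For $R=R_1\Lambda$, equation \eqref{lift} becomes
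\begin{equation}
 \frac{\dd R_1}{\dd t}=\tfrac12R_1h_1^{-1}\Big(\frac{\dd h_1}{\dd t}+\Big[\Lambda^{-1}\frac{\dd\Lambda}{\dd t},h_1\Big]\Big)~.
\end{equation}
The coefficient lies in $\cA$, so the solution with $R_1(0)=1$ lies in $1+t\cA$, and it satisfies $R^\dagger R=h$. For $m\geq0$, the matrix $\Psi\Lambda^{-1}$ has the form that \eqref{bc} prescribes for $\hat Z$. For $m<0$, it has the form \eqref{bc} itself with $\ell-1$ in place of $m$, as the reflection requires. Right multiplication by $1+t\cA$ preserves both forms. So $\hat Z=\Psi\Lambda^{-1}R_1^{-1}$ satisfies the boundary conditions.

For uniqueness, take any Basu-Harvey data with bilinear $T$. At $x=0$ and with $v=0$, the equation for $\omega$ is $\dot{\tilde v}=\tilde T_0\tilde v$. By \eqref{local} and its reflection, every value $\tilde v(s)\in\tilde V_n$ extends uniquely to the left as a solution that obeys the boundary conditions at $s_1,\dots,s_n$. Then $\psi=\hat Z\tilde v$ lies in $\cS_n$. Since $\partial_s|\tilde v|^2=|\psi|^2$, its norm with respect to $h(s)$ is $|\tilde v(s)|$.

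The map $\tilde v(s)\mapsto\psi$ is thus an isometry between spaces of equal dimension, and its inverse $R(s)$ satisfies all three equations \eqref{lift}. The inclusions between the $\tilde V_n$ are fixed by $R$ as well. Indeed, for $\tilde v=R\psi$, the component $\tilde v_1$ is continuous at $s_n$ and takes all values, while $\tilde v_2(s_n)$ is $\psi^{(n)}$ if $m_n=0$ and zero otherwise. Hence $Z\mapsto T$ is a bijection. Together with the theorem quoted in section \ref{sec:adhmn}, this proves the first part of (C).

Finally, let $N=1$. By \eqref{adhmn}, the function $\phi-s_1$ is non-negative. It is also harmonic on $\R^3\setminus\Sigma_T$ and tends to zero at infinity. B\^ocher's theorem and flux quantization show that it is a finite sum of terms $1/2|y-y_\alpha|$. If $x_\alpha(\tau)$ is the Hopf circle over $y_\alpha$, then
\begin{equation}
 \oint\frac{\dd\tau}{2\pi}\frac1{|x-x_\alpha(\tau)|^2}=\Big((|z|^2+|z_\alpha|^2)^2-4|z_\alpha^\dagger z|^2\Big)^{-1/2}=\frac1{2|y-y_\alpha|}~.
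\end{equation}
So $\phi$ is of the form \eqref{multi} with some number of centres. It determines $A$ up to gauge transformations, because $\R^3\setminus\Sigma_T$ is simply connected.

There is only one interval, so the transform is injective by (B). For surjectivity, we use induction on the number of centres, starting from the data with $k_1=0$. Given Nahm data $T$ and a point $y_\alpha$, apply \eqref{lift} to $T-y_\alpha$ and form $\tilde T+y_\alpha$. By \eqref{twist}, these are Nahm data of one rank higher whose string has one more centre, at $y_\alpha$. Every configuration of $k$ centres therefore arises from data with $k_1=k$. By injectivity it arises from no other data, which completes the proof of (C).

\subsection{Explicit solutions}

For $N=1$ and $s_1=0$, consider the funnel $Z^a=G^a/\sqrt s:U_k\to U_{k+1}$. Here $\tilde T_0=k/2s$, and $C^\dagger$ annihilates the state $(z_a^\dagger G^a)^k|0\rangle$. The normalized zero mode is
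\begin{equation}
 w=\frac{|x|}{k!}\,s^{k/2}\,\ee^{-s|x|^2/2}\,\Big(0~,\ (z_a^\dagger G^a)^k|0\rangle\Big)~,
\end{equation}
for every $k$ and on all of $\R^4\setminus\{0\}$. Formulas \eqref{fields} give
\begin{equation}
 \phi=\frac{k+1}{|x|^2}-\frac1{|x|^2}=\frac k{|x|^2}~,\qquad A=-\ii k\,\theta~,\qquad H=-\ii k\,\dd\theta\wedge\theta~.
\end{equation}
This is the self-dual string of \cite{HLW} with charge $k$, obtained directly on spacetime.

For a non-abelian example, take $N=2$, $s_1=0$, $s_2=d$, $k_1=1$ and $k_2=0$, with $T=(0,0,a)$ constant. Then $\Psi=\diag(\ee^{-as},\ee^{as})$, and \eqref{lift} yields
\begin{equation}
 \hat Z=\diag\left(\sqrt{\frac{2a}{\ee^{2as}-1}}~,\ \sqrt{\frac{2a}{1-\ee^{-2as}}}\right),\qquad0<s<d~.
\end{equation}
This is a funnel of the type found in \cite{NT}. It ends without a pole at the second M5-brane, where $m_2=-1$. The string is smooth on $\R^4$. With $\varrho:=|y-(0,0,a)|$, its Higgs field has the eigenvalues
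\begin{equation}
 \frac d2\pm\Big(\frac d2\coth(d\varrho)-\frac1{2\varrho}\Big)~.
\end{equation}

\section{Discussion and future directions}\label{sec:disc}

We have extended the construction of \cite{Saemann,PalS} to a Nahm transform. It produces fields on spacetime, it has an explicit inverse, and the boundary conditions \eqref{bc} make the number of zero modes equal to the number of M5-branes. For regular strings and for a single M5-brane, it is a bijection. The rank difference of the Basu-Harvey data grows by one at each M5-brane, and the jumping data of the ADHMN construction appear as a row of $Z$.

Hopf invariance cannot be avoided with these data. The rotation $Z\to\ee^{\ii\tau}Z$ along the Hopf circles is a constant gauge transformation. A construction that is covariant under this rotation and depends only on the gauge class of $Z$ must therefore give strings that are invariant under it up to gauge transformations. To localize a source at a point of a Hopf circle in \eqref{multi}, one needs further data, such as the dual photons of the ABJM model.

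Two questions remain. For $N\geq2$ and $k_N>0$, statements (A) and (B) hold, but we have not characterized the singular strings that occur. Moreover, for $N\geq2$, equation \eqref{sds} rests on the proposal of \cite{Saemann} and has not been derived here from M-theory. It would be interesting to know whether the three-form $H=F\wedge\theta$ fits into the higher gauge theory of \cite{SS}.

\appendix
\section*{Appendix}
\section{Absence of logarithms at a Nahm pole}

Let $T$ solve \eqref{nahm} and have the form \eqref{pole}. We show that for every solution to
\begin{equation}\label{laplace}
 \ddot u=T_iT_iu~,
\end{equation}
the functions $u_1$ and $f:=t^{-(m+1)/2}u_2$ are meromorphic at $t=0$. For $m=1$, there is no pole, so let $m\geq2$.

The Nahm equation and the Jacobi identity give $[T_i,\dot T_i]=0$. The leading term of the lower left block of this relation is $\frac{m+1}2t^{(m-5)/2}J_ib_i(0)$, so $J_ib_i(0)=0$. The off-diagonal blocks of $T_iT_i$ are therefore $t^{(m-1)/2}*$. With $J_iJ_i=\frac{m^2-1}4$, equation \eqref{laplace} becomes
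\begin{equation}
 \ddot u_1=*\,u_1+t^m*f~,\qquad\ddot f+\frac{m+1}t\dot f=\frac1t(*\,u_1+*\,f)~.
\end{equation}
We apply (F) to $(u_1,\dot u_1,f,\dot f)$, where the residue has the eigenvalues $0$ and $-m-1$. The analytic solutions are determined by $u_1(0)$, $\dot u_1(0)$ and $f(0)$. They form the kernel of the map $\lambda(u):=\lim_{t\to0}t^mf\in U_m$. Continuing $(u_1,f)$ around $t=0$ preserves $\lambda$ and fixes the analytic solutions. It therefore acts as $u\mapsto u+\nu(\lambda(u))$, for a linear map $\nu$ from $U_m$ to the analytic solutions. The singular point is regular, so it suffices to show that $\nu=0$.

Consider the equation $\dot u=\sigma\cdot Tu$. The two spinor components of its solutions solve \eqref{laplace}. In the variables $(u_1,t^mf)$, it has a simple pole whose residue has the eigenvalues $0$ and $m$. For each $c\in\hat GU_{m+1}$, it therefore has a solution $u$ with $\lambda(u)=c$. Then $u':=(1\otimes\nu)c$ is an analytic solution to the same equation.

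Let $\psi$ be an $L^2$-solution to $\dot\psi=-\sigma\cdot T\psi$ near $t=0$. The pairing $\psi^\dagger u$ is constant, and it is a linear function of $(u_1,f)$ with analytic coefficients. Continuing it around $t=0$ gives $0=\psi^\dagger u'=\psi_1(0)^\dagger u_1'(0)$. As $\psi_1(0)$ is arbitrary, $u_1'(0)=0$. The equation for $u'$ now implies $\dot u_1'(0)=0$ and $\sigma\cdot Jf'(0)=\frac{m+1}2f'(0)$. In particular, $f'(0)$ is orthogonal to $c$.

The components of the vectors $c$ span $U_m$. So all solutions in the image of $\nu$ have $u_1(0)=\dot u_1(0)=0$, and $\nu$ is determined by the endomorphism $\nu_0$ of $U_m$ that records $f(0)$. We have shown that $c^\dagger(1\otimes\nu_0)c=0$ for all $c\in\hat GU_{m+1}$. Take for $c$ the highest weight vector along an arbitrary axis, which is the product of a spinor and a coherent state in $U_m$. Then $\nu_0$ has vanishing expectation value in all coherent states, and hence $\nu_0=0$.

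Now let $\psi$ be any solution to $\dot\psi=-\sigma\cdot T\psi$, and solve $-\dot u+\sigma\cdot Tu=\psi$ for $u$. Then $u$ satisfies \eqref{laplace}, so $\psi_1$ and $t^{-(m-1)/2}\psi_2$ are meromorphic. By (F), $\psi_2=t^{-(m+1)/2}*$. The equation $\dot\psi_1=*\,\psi_1+t^{-1}*$ then excludes a pole of $\psi_1$. For a second solution $\psi'$, the function $\psi'^\dagger\psi$ has the meromorphic primitive $-\psi'^\dagger u$. After the reflection $s\to-s$, $T\to-T$, these are the properties of $\Psi$ and $h$ used in section 4.6.

\begin{thebibliography}{99}
\bibitem{Nahm} W.~Nahm, {\em A simple formalism for the BPS monopole}, Phys. Lett. B {\bf 90} (1980) 413.
\bibitem{Hitchin} N.~J.~Hitchin, {\em On the construction of monopoles}, Commun. Math. Phys. {\bf 89} (1983) 145.
\bibitem{CG} E.~Corrigan and P.~Goddard, {\em Construction of instanton and monopole solutions and reciprocity}, Annals Phys. {\bf 154} (1984) 253.
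\bibitem{Nakajima} H.~Nakajima, {\em Monopoles and Nahm's equations}, in: Einstein metrics and Yang-Mills connections, Marcel Dekker (1993).
\bibitem{HM} J.~Hurtubise and M.~K.~Murray, {\em On the construction of monopoles for the classical groups}, Commun. Math. Phys. {\bf 122} (1989) 35.
\bibitem{HLW} P.~S.~Howe, N.~D.~Lambert and P.~C.~West, {\em The self-dual string soliton}, hep-th/9709014.
\bibitem{BH} A.~Basu and J.~A.~Harvey, {\em The M2-M5 brane system and a generalized Nahm's equation}, hep-th/0412310.
\bibitem{Saemann} C.~S\"amann, {\em Constructing self-dual strings}, arXiv:1007.3301.
\bibitem{Gustavsson} A.~Gustavsson, {\em Selfdual strings and loop space Nahm equations}, arXiv:0802.3456.
\bibitem{PapS} C.~Papageorgakis and C.~S\"amann, {\em The 3-Lie algebra (2,0) tensor multiplet and equations of motion on loop space}, arXiv:1103.6192.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, {\em $\mathcal N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
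\bibitem{PalS} S.~Palmer and C.~S\"amann, {\em Constructing generalized self-dual strings}, arXiv:1105.3904.
\bibitem{Lectures} C.~S\"amann, {\em Lectures on higher structures in M-theory}, arXiv:1609.09815.
\bibitem{HPS} D.~Harland, S.~Palmer and C.~S\"amann, {\em Magnetic domains}, arXiv:1204.6685.
\bibitem{NT} T.~Nosaka and S.~Terashima, {\em M5-branes in ABJM theory and Nahm equation}, arXiv:1208.1108.
\bibitem{BielawskiBHT} R.~Bielawski, {\em Nahm's, Basu-Harvey-Terashima's equations and Lie superalgebras}, arXiv:1503.03779.
\bibitem{ST} K.~Sakai and S.~Terashima, {\em Integrability of BPS equations in ABJM theory}, arXiv:1308.3583.
\bibitem{GT} F.~Gesztesy and G.~Teschl, {\em On the double commutation method}, Proc. Amer. Math. Soc. {\bf 124} (1996) 1831.
\bibitem{Kronheimer} P.~B.~Kronheimer, {\em Monopoles and Taub-NUT metrics}, M.Sc.\ thesis, Oxford (1985).
\bibitem{bows} S.~A.~Cherkis, {\em Instantons on gravitons}, arXiv:1007.0044; C.~D.~A.~Blair and S.~A.~Cherkis, {\em Singular monopoles from Cheshire bows}, arXiv:1010.0740; S.~A.~Cherkis, A.~Larra\'in-Hubach and M.~Stern, {\em Instantons on multi-Taub-NUT spaces III: Down transform, completeness, and isometry}, arXiv:2308.02026.
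\bibitem{Chu} C.-S.~Chu, {\em Non-abelian self-dual strings in six dimensions from four dimensional 1/2-BPS monopoles}, arXiv:1310.7710.
\bibitem{SS} C.~S\"amann and L.~Schmidt, {\em The non-abelian self-dual string and the (2,0)-theory}, arXiv:1705.02353.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, {\em Theory of ordinary differential equations}, McGraw-Hill (1955), chapter 4.
\bibitem{Coppel} W.~A.~Coppel, {\em Dichotomies in stability theory}, Lecture Notes in Math. {\bf 629}, Springer (1978).
\bibitem{Hurtubise} J.~Hurtubise, {\em The classification of monopoles for the classical groups}, Commun. Math. Phys. {\bf 120} (1989) 613.
\bibitem{Jarvis} S.~Jarvis, {\em Euclidean monopoles and rational maps}, Proc. London Math. Soc. {\bf 77} (1998) 170.
\bibitem{BielawskiSUN} R.~Bielawski, {\em Asymptotic metrics for SU(N)-monopoles with maximal symmetry breaking}, Commun. Math. Phys. {\bf 199} (1998) 297, hep-th/9801092.
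\bibitem{BvB} P.~J.~Braam and P.~van Baal, {\em Nahm's transformation for instantons}, Commun. Math. Phys. {\bf 122} (1989) 267.
\bibitem{Terashima} S.~Terashima, {\em On M5-branes in $\mathcal N=6$ membrane action}, arXiv:0807.0197.
\bibitem{GRVV} J.~Gomis, D.~Rodr\'iguez-G\'omez, M.~Van Raamsdonk and H.~Verlinde, {\em A massive study of M2-brane proposals}, arXiv:0807.1074.
\bibitem{ABJ} O.~Aharony, O.~Bergman and D.~L.~Jafferis, {\em Fractional M2-branes}, arXiv:0807.4924.
\end{thebibliography}

\end{document}
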